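# Hexality of Anosov flows and veering triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\phi$ be an Anosov flow with orientable foliations and no perfect fits relative to $\mathcal C$. Let $\mathcal A$ and $\mathcal B$ be the cores of the blue and red shearing regions of the associated veering triangulation. We show that each of these three links can serve as a set of closed orbits of an Anosov flow for which the other two are horizontal surgery curves. This gives six families of flows on the Dehn fillings of one link complement, and neighboring families are isotopically equivalent after large surgery. We also realize every skew Anosov flow with orientable foliations by two Reeb flows, each Legendrian for the contact form of the other. These results prove Tsang's hexality conjecture, with the three links kept fixed, and his two conjectures on the 3-torus. We show that the links cannot in general be recovered from the new triangulations.

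## 1. Introduction

An **Anosov flow** on a closed 3-manifold contracts one normal direction and expands another. Such flows can be modified by Dehn surgery in two ways. **Goodman–Fried surgery** is performed along a closed orbit and leaves the flow unchanged off that orbit. **Horizontal Goodman surgery** [Tsa24a] is performed along a suitable curve transverse to the flow and reroutes every orbit passing nearby. This paper concerns a symmetry that exchanges the two.

The symmetry was predicted by Tsang [Tsa26] from a comparison of veering triangulations with bicontact structures. Let $\phi$ be an Anosov flow with orientable foliations on $M$, with no perfect fits relative to a finite collection $\mathcal C$ of closed orbits. The associated veering triangulation $\Delta$ decomposes into solid tori, the blue and red **shearing regions** [SS23]. Write $\mathcal A$ and $\mathcal B$ for their cores. As in the motivating example of [Tsa26], parallel regions are merged.

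The **hexality conjecture** [Tsa26, Conjecture 1.6] says that after large positive surgery on $\mathcal A$ and $\mathcal C$, these two links can trade roles. The curves $\mathcal A$ should become closed orbits of a second flow, and the Anosov flow should trade places with a Reeb flow of its bicontact structure. Together with the analogous exchange of $\mathcal B$ and $\mathcal C$, this should generate an action of $S_3$.

Each component of $\mathcal A\cup\mathcal B\cup\mathcal C$ has a preferred longitude $\lambda$. A **filling** is obtained from $M$ by replacing each meridian $\mu$ by some $\mu+n\lambda$, with $n\in\mathbb Z$. On each component of $\mathcal A\cup\mathcal B$, a filling has an integer **shear** that increases with $n$ (Section 4.3). In $M$ the shears are positive on $\mathcal A$ and negative on $\mathcal B$.

A filling is **positive** on $\mathcal A$, or on $\mathcal B$, if all its shears there are positive. It is **positive** on $\mathcal C$ if all its coefficients $n$ there exceed a constant $n_0$. **Negative** is defined symmetrically.

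**Theorem 1.1.** *There is an $n_0$ with the following property. For each ordering $(\mathcal V,\mathcal P,\mathcal Q)$ of $(\mathcal A,\mathcal B,\mathcal C)$, every filling that is positive on $\mathcal P$ and negative on $\mathcal Q$ carries an Anosov flow $\phi(\mathcal V;\mathcal P,\mathcal Q)$ with orientable foliations, and:*

1. *On $M$, the flow $\phi(\mathcal C;\mathcal A,\mathcal B)$ is $\phi$.*
2. *$\mathcal V$ is a union of closed orbits relative to which the flow has no perfect fits. Changing the filling along $\mathcal V$ is Goodman–Fried surgery.*
3. *The components of $\mathcal P$ are positive horizontal surgery curves and those of $\mathcal Q$ are negative ones. Making the filling more positive on $\mathcal P$, or more negative on $\mathcal Q$, is horizontal Goodman surgery.*
4. *If the filling is also positive on $\mathcal V$, then $\phi(\mathcal V;\mathcal P,\mathcal Q)$ and $\phi(\mathcal P;\mathcal V,\mathcal Q)$ are isotopically equivalent and positively skew. If it is negative on $\mathcal V$, then $\phi(\mathcal V;\mathcal P,\mathcal Q)$ and $\phi(\mathcal Q;\mathcal P,\mathcal V)$ are isotopically equivalent and negatively skew.*

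*In (4), when $\mathcal A$ and $\mathcal B$ have the same sign, $n_0$ is allowed to depend on their shears.*

Write $\sigma_+$ and $\sigma_-$ for the two exchanges in (4). They arrange the six families in a hexagon:

$$
\begin{array}{ccccc}
(\mathcal C;\mathcal A,\mathcal B)&\overset{\sigma_+}{\longleftrightarrow}&(\mathcal A;\mathcal C,\mathcal B)&\overset{\sigma_-}{\longleftrightarrow}&(\mathcal B;\mathcal C,\mathcal A)\\
{\scriptstyle\sigma_-}\updownarrow&&&&\updownarrow{\scriptstyle\sigma_+}\\
(\mathcal B;\mathcal A,\mathcal C)&\overset{\sigma_+}{\longleftrightarrow}&(\mathcal A;\mathcal B,\mathcal C)&\overset{\sigma_-}{\longleftrightarrow}&(\mathcal C;\mathcal B,\mathcal A)
\end{array}
$$

By (2), each flow has an associated veering triangulation $\Delta(\mathcal V;\mathcal P,\mathcal Q)$. It is layered whenever $\mathcal V\ne\mathcal C$, even if $\Delta$ is not. The surgeries in (3) are horizontal surgeries of this triangulation when $\mathcal V=\mathcal C$, and also when they are performed along $\mathcal C$ (Proposition 7.3).

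The contact geometry in the conjecture comes from a general statement about skew flows.

**Theorem 1.2.** *Let $\psi$ be a positively skew Anosov flow with orientable foliations. There are positive contact forms $\alpha,\gamma$ and a negative contact form $\beta$, linearly independent at every point, whose Reeb fields satisfy*
$$\mathbb R R_\gamma=\ker\alpha\cap\ker\beta,\qquad \mathbb R R_\alpha=\ker\gamma\cap\ker\beta .$$
*Both $R_\gamma$ and $R_\alpha$ are Anosov and isotopically equivalent to $\psi$.*

**Corollary 1.3.** *Conjectures 1.4, 1.5 and 1.6 of [Tsa26] hold. Here flows are taken up to isotopic equivalence, and in Conjecture 1.6(III) the operations $\sigma_\pm$ permute the roles of the fixed links $\mathcal A,\mathcal B,\mathcal C$.*

One might instead hope to read the links off afresh from each new triangulation, as one can on the 3-torus. This is false in general.

**Proposition 1.4.** *There are pairs $(\phi,\mathcal C)$ for which $\mathcal C$ and $\mathcal B$ are not the cores of the blue and red shearing regions of $\Delta(\mathcal A;\mathcal C,\mathcal B)$, for any filling.*

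We do not claim that the forms of Theorem 1.2 can be chosen to have the link $\mathcal A\cup\mathcal C$, in its given position, as Reeb orbits.

### 1.1. Earlier work

The 3-torus example and the statement of hexality are due to Tsang [Tsa26]. So is the passage from horizontal surgery on triangulations to horizontal surgery on flows, which we use.

Barthelmé [Bart25] studied Reeb flows transverse to both foliations of a skew flow, and Lemmas 3.1 and 3.2 follow his point of view. Building on that work, Barthelmé, Salmoiraghi and Tsang [BST26] show that a skew flow is supported by a strongly adapted bicontact structure whose Reeb flow is isotopically equivalent to it. Theorem 1.2 achieves this in both directions at once, with each flow exactly the Reeb flow of the other's form.

Surgeries producing skew flows appear in [Fen94, BI23, Asa21, ABM24]. Proposition 5.1 is a variant of these results that requires no Birkhoff section.

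### 1.2. Strategy of proof

The equatorial squares of $\Delta$ carry coordinates $x$ and $y$. These extend to circle-valued functions on the link complement, with a screw dislocation of $x$ along $\mathcal A$ and one of $y$ along $\mathcal B$. In particular $\mathcal A$ is a fibered link.

We construct an Anosov flow transverse to its fibers, as the intersection of two contact structures. One is a Thurston–Winkelnkemper perturbation of $\ker dy$. The other exists because large surgery on $\mathcal C$ supplies enough twisting.

To compare this flow with the surgered $\phi$, we show that its closed orbits are homotopic to loops of red edges. In a positively skew flow such loops are homotopic to closed orbits, and a rigidity lemma finishes the argument.

### Outline of paper

Section 2 collects background. Section 3 proves the rigidity lemma and Theorem 1.2. Section 4 constructs the coordinates, and Section 5 shows that large surgeries are skew. Section 6 builds the new flows. Section 7 closes the hexagon and proves the remaining statements.

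## 2. Background

All closed manifolds are oriented and connected. All Anosov flows are transitive with orientable foliations. We write $\cong$ for isotopic equivalence, and use [Sha20] to regard surgered flows as smooth.

### 2.1. Surgery and contact structures

We draw the orbit space $\mathcal O$ with stable leaves vertical, unstable leaves horizontal, and the flow pointing at the reader. A curve transverse to both foliations is **positive** or **negative** according to its slope.

Suppose the flow is **supported** by a bicontact structure $(\xi_+,\xi_-)$, that is, it spans $\xi_+\cap\xi_-$. A knot transverse to the flow and tangent to $\xi_-$ is a positive horizontal surgery curve, and one tangent to $\xi_+$ is a negative one [Tsa26, Proposition 2.7].

Horizontal Goodman surgery cuts along a thin transverse annulus around such a curve and reglues by $n$ Dehn twists. The result is Anosov when $n$ has the sign of the curve [Tsa24a]. As in [Tsa26], we regard it as an operation on the flow with the orbits $\mathcal V$ drilled out, so it commutes with Goodman–Fried surgery along $\mathcal V$.

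We use two criteria for a nonsingular flow to be Anosov with orientable foliations.

- It is supported by $(\ker\gamma,\ker\beta)$, and $\beta(R_\gamma)=0$ [Hoz24].
- It spans $\ker\beta\cap\ker\gamma$, and the quadratic form $\beta\gamma$ on its normal bundle has positive definite Lie derivative [Woj00].

### 2.2. Skew flows

A flow is **positively skew** if $\mathcal O$ is the strip $\{|a+b|<1\}$, where $a$ is the horizontal coordinate. The mirror image is **negatively skew**. For a skew flow, the stable leaf space is $\mathbb R$, and the action of $\pi_1M$ commutes with a translation, which we normalize to have length one.

Let $P(\phi)$ be the set of nontrivial elements of $\pi_1M$ that fix a stable leaf. Up to inversion, these are the elements represented by closed orbits.

**Theorem 2.1.**

1. *[Bar95, Fen94, Fen98] If a flow is not positively skew, then either $\mathcal O$ is a product, or $\mathcal O$ contains a lozenge lying in the first quadrant of one of its corners.*
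2. *[Bar01, ABM24, Mar25] A flow is positively skew if and only if it has a Birkhoff section whose boundary orientation agrees with the flow. This holds if and only if it is isotopically equivalent to the Reeb flow of a positive contact form.*
3. *[BM24] Skew flows with $P(\phi)=P(\psi)$ are isotopically equivalent.*

In (1), a flow that is not $\mathbb R$-covered has two adjacent lozenges, and one of them is of the stated kind. In (3), the direction of time causes no ambiguity, since a skew flow with orientable foliations is isotopically equivalent to its reverse.

### 2.3. Birkhoff sections

**Theorem 2.2.** *Suppose that the fibers of $x:M\setminus L\to\mathbb R/\mathbb Z$ are the interiors of Birkhoff sections of an Anosov flow $\psi$, with boundary $L$.*

1. *[Fri83, Sha20] The first return map is pseudo-Anosov. Hence $\psi$ has no perfect fits relative to $L$, its veering triangulation is layered, and $\psi$ is determined up to isotopic equivalence by the fibration.*
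2. *[Han85] Let $V$ be a smooth vector field tangent to $L$, with $dx(V)$ bounded below by a positive constant. Then each closed orbit of $\psi$ is freely homotopic, up to orientation, to a closed orbit of $V$.*

Part (2) is the persistence of periodic points of a pseudo-Anosov map under isotopy.

### 2.4. Veering triangulations

Suppose $\phi$ has no perfect fits relative to $\mathcal C$. The lifts of $\mathcal C$ form a discrete set $\widetilde{\mathcal C}\subset\mathcal O$. The edges of $\Delta$ correspond to rectangles with two opposite corners in $\widetilde{\mathcal C}$ and no points of $\widetilde{\mathcal C}$ inside. An edge is red if its slope is positive and blue otherwise.

Fix a point $c\in\mathcal O$ and a quadrant at $c$. The points of $\widetilde{\mathcal C}$ in that quadrant that span an empty rectangle with $c$ form a **staircase**. It is ordered like $\mathbb Z$, with higher rectangles being taller and thinner [Tsa26, Proposition 3.2].

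Conversely, take a veering triangulation with four ladderpoles in each cusp, and fill each cusp along a slope meeting each ladderpole once. The result carries a unique Anosov flow with which the triangulation is associated [AT24, Tsa23b, Tsa24b].

Consider an embedded annulus made of faces, with blue interior edges and red boundary edges. Its core is a **positive horizontal surgery curve** of the triangulation. **Horizontal surgery** opens up the annulus and inserts a layered solid torus realizing Dehn twists [Tsa23a]. By [Tsa26, Corollary 1.3], this corresponds to horizontal Goodman surgery on the flow. The same holds with colors and signs exchanged.

## 3. Skew flows and their Reeb flows

### 3.1. Comparing skew flows

**Lemma 3.1.** *Let $\phi$ be positively skew and $g\in\pi_1M$. Suppose some $p\in\mathcal O$ is joined to $gp$ by a path along which both coordinates strictly increase. Then $g\in P(\phi)$. In particular, every closed positive curve represents an element of $P(\phi)$.*

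*Proof.* Both $a(g^np)$ and $b(g^np)$ increase with $n$, and $|a+b|<1$. So $a(g^np)$ converges, and $g$ fixes the limiting stable leaf. ∎

**Lemma 3.2.** *If $\phi$ and $\psi$ are skew and $P(\psi)\subset P(\phi)$, then $\phi\cong\psi$.*

*Proof.* Let $f_\phi,f_\psi:\widetilde M\to\mathbb R$ be the projections to the stable leaf spaces. The actions commute with the unit translation and $M$ is compact. So $f_\phi$ has uniformly bounded oscillation on sets of bounded diameter. Moreover $|f_\phi(gp)-f_\phi(p)|\le1$ for all $g\in P(\phi)$ and all $p$.

Let $p,q$ lie on one orbit of $\widetilde\psi$. By transitivity and the closing lemma, there is $g\in P(\psi)\cup\{1\}$ with $gp$ at uniformly bounded distance from $q$. Thus $f_\phi$ has uniformly bounded oscillation on orbits of $\widetilde\psi$. Orbits in a common weak leaf are asymptotic, so the same holds on weak leaves of $\widetilde\psi$.

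In a strip, two points with boundedly close $f_\psi$-values are joined by a bounded number of horizontal and vertical segments. Therefore a bound on $|f_\psi(p)-f_\psi(q)|$ gives a bound on $|f_\phi(p)-f_\phi(q)|$.

Suppose $g\in P(\phi)\setminus P(\psi)$. The values $f_\psi(g^np)$, for $n\in\mathbb Z$, come within bounded distance of every real number, while the values $f_\phi(g^np)$ are bounded. Then $f_\phi$ is bounded, which is absurd. So $P(\phi)=P(\psi)$, and Theorem 2.1(3) applies. ∎

### 3.2. Reciprocal Reeb flows

Let $\gamma$ be a positive contact form whose Reeb field $Z$ is Anosov. Then $\ker\gamma=E^u\oplus E^s$. Choose nowhere zero sections $e^u,e^s$ with $d\gamma(e^u,e^s)>0$, and set
$$K=\{pe^u-qe^s: p,q>0\}.$$
The next lemma uses Sullivan's method [Sul76] of assembling divergence-free fields from closed curves.

**Lemma 3.3.** *There is a smooth vector field $Y$ with values in $K$ that preserves $\gamma\wedge d\gamma$.*

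*Proof.* A **$K$-path** is a piecewise smooth path with velocity in $K$. In suitable Darboux coordinates, a $K$-path is locally the 1-jet of a function $f$. The condition on $f$ is that $f''$ lie in an open interval depending continuously on the 1-jet. So corners can be rounded by mollifying $f$. Also, the initial point can be moved to any nearby point by perturbing $f$. Thus the set of points from which a given $p$ can be reached is open and nonempty.

Now approximate $e^u$ uniformly by smooth sections of $K$. Their integral curves converge to strong unstable leaves. So the closure of the set reachable from a point $q$ contains a strong unstable half-leaf. The strong unstable foliation of a contact Anosov flow is minimal [Pla72], so this half-leaf is dense. Hence every $q$ can be joined to every $p$. Closing up a short smooth $K$-path and rounding corners, we obtain a smooth closed $K$-path through any given point.

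Such a path extends to a contact immersion of a neighborhood of the zero section of $J^1(S^1)$. This neighborhood is foliated by the 1-jets of the functions $a\cos\theta+b\sin\theta$. Pull back a nonnegative 2-form supported in a small disc of the $(a,b)$-plane and positive at the origin. The result is a closed 2-form, and it is dual under $\gamma\wedge d\gamma$ to a divergence-free field tangent to these Legendrian circles.

If the disc is small, this field takes values in $K\cup\{0\}$, up to an overall sign. Push it forward to $M$, summing over sheets. By compactness, a finite sum of such fields is nowhere zero. ∎

*Proof of Theorem 1.2.* By Theorem 2.1(2), we may assume that $\psi$ is generated by $Z=R_\gamma$. Let $\alpha_0=\iota_Yd\gamma$. Then $\alpha_0(Z)=0$, and $\alpha_0$ is positive on $e^u$ and $e^s$. Since $\iota_Y(\gamma\wedge d\gamma)=-\gamma\wedge\alpha_0$ is closed, we also have $\gamma\wedge d\alpha_0=0$. All these properties are preserved by the flow. Set
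$$\alpha=\int_{-T}^T(T-|t|)\,(\psi^t)^*\alpha_0\,dt,\qquad \beta=\mathcal L_Z\alpha=\int_0^T\big((\psi^t)^*\alpha_0-(\psi^{-t})^*\alpha_0\big)\,dt .$$
Then $\mathcal L_Z\beta=(\psi^T)^*\alpha_0+(\psi^{-T})^*\alpha_0-2\alpha_0$.

For large $T$, the signs of $\alpha$, $\beta$ and $\mathcal L_Z\beta$ on $(e^u,e^s)$ are $(+,+)$, $(+,-)$ and $(+,+)$. For any 1-form $\eta$ with $\eta(Z)=0$,
$$\eta\wedge d\eta\,(Z,e^u,e^s)=\eta(e^s)\,\mathcal L_Z\eta(e^u)-\eta(e^u)\,\mathcal L_Z\eta(e^s).$$
So $\alpha$ is a positive contact form and $\beta$ is a negative one. The three forms are independent, and $Z$ spans $\ker\alpha\cap\ker\beta$.

Contracting $\gamma\wedge d\alpha=0$ with $Z$ gives $d\alpha=\gamma\wedge\beta$. Hence $R_\alpha$ spans $\ker\gamma\cap\ker\beta$. Since $\beta(R_\gamma)=0$, the field $R_\alpha$ is Anosov. It is a Reeb field, so it is skew. Its closed orbits are tangent to $\ker\beta$ and transverse to $Z$, so they are positive curves for $Z$. Lemmas 3.1 and 3.2 give $R_\alpha\cong Z$. ∎

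## 4. From shearing regions to coordinates

### 4.1. Shearing regions

Orient the red edges of $\Delta$ into the first quadrant and the blue edges into the second. Name the vertices of each tetrahedron $S,E,W,N$ after the sides of its rectangle. Its equatorial square has red sides $SE,WN$ and blue sides $SW,EN$. Identify this square with $[0,1]^2$, with coordinates $(x,y)$, so that $S=(0,0)$, $E=(1,0)$ and $W=(0,1)$. The top edge is then the diagonal $SN$.

By [SS23], the squares cut $M\setminus\mathcal C$ into solid tori, which we call **layers**. A blue layer lies between a lower and an upper annulus, each made of $k$ squares. The two annuli share their boundary, which consists of red **longitudinal** edges. Write the lower annulus as $\mathbb R/k\mathbb Z\times[0,1]$. Its blue edges join $(i,0)$ to $(i,1)$, and the blue edges of the upper annulus join $(i,0)$ to $(i+1,1)$. Red layers are the same with colors and coordinates exchanged.

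Two layers of the same color are parallel if the upper annulus of one is the lower annulus of the other. A **shearing region** is a maximal stack of parallel layers. Let $\mathcal S$ be the union of the squares bounding shearing regions.

On each side of an edge of $\mathcal S$, the squares form a finite nonempty stack. Consecutive squares in a stack are separated by a region in which the edge is longitudinal, so that region has the other color. The two lowest squares at an edge are neighbors in an upper annulus, and the two highest are neighbors in a lower annulus.

**Lemma 4.1.** *Each annulus of each shearing region contains a square with a region of the other color on its other side.*

*Proof.* Suppose every square in the upper annulus of a blue region has a blue region above it. Two neighboring squares of this annulus are the lowest squares at their common blue edge. Neither has a red region above it, so they are also the highest. Thus they are neighbors in a lower annulus. It follows that the whole annulus is the lower annulus of a blue region, contradicting maximality. The other cases are symmetric. ∎

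### 4.2. The coordinates

Let $N=M\setminus(\mathcal A\cup\mathcal B\cup\mathcal C)$.

**Construction 4.2.** The squares define a map $(x,y):\mathcal S\to\mathbb R^2/\mathbb Z^2$. Extend it over a fibered neighborhood of the branched surface $\mathcal S$, so that it is constant on the interval fibers.

What remains of a blue region with $s$ layers is $\mathbb R/k\mathbb Z\times[0,1]^2$, with coordinates $(u,y,z)$. Here $x=u$ on the bottom and sides, and $x=u-sy$ on the top. So $x$ extends over the complement of the core, by
$$x=u+s\,\Theta(t,z),\qquad t=y-\tfrac12, \tag{4.1}$$
where $\Theta$ is a degree one map from the punctured $(t,z)$-square to $\mathbb R/\mathbb Z$. Similarly, on a red region with $-s$ layers,
$$y=v+s\,\Theta(z,t'),\qquad t'=x-\tfrac12 . \tag{4.2}$$
In each case we take $z=0$ on the core. We obtain a submersion $(x,y):N\to\mathbb R^2/\mathbb Z^2$. Its fibers cross the squares upwards, and $z$ increases along them. The coordinates $(u,t,z)$ and $(v,z,t')$ are positively oriented. ◊

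**Lemma 4.3.** *The preimage of $(-\frac12,\frac12)^2$ has one component around each component of $\mathcal C$. This component is a trivial circle bundle over the punctured square, and its fiber has the degeneracy slope. Each fiber passes through both a blue and a red region.*

*Proof.* The removed cores lie over $x=\frac12$ or $y=\frac12$. So the submersion is proper over the punctured square, and is a bundle there. Every fiber crosses a square, and each quarter of a square abuts a cusp. Hence the components are cusp neighborhoods.

A circle over the positive $x$-axis passes through a cycle of red edges leaving the cusp, each higher than the last. The edges leaving a component of $\mathcal C$ into the first quadrant form a single such cycle, of degeneracy slope. So the fiber is connected and has that slope.

A fiber meeting only red regions would run through a cyclic stack of squares on one side of a blue edge, which is impossible. The same holds with the colors exchanged. ∎

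### 4.3. Fillings and symmetries

Let $\lambda$ be the $u$-direction on $\mathcal A$, the $v$-direction on $\mathcal B$, and the fiber on $\mathcal C$. Let $\mu$ be the right-handed meridian. The **shear** of a filling is the integral of $dx$ over its meridian on $\mathcal A$, and the integral of $dy$ on $\mathcal B$.

Replacing $\mu$ by $\mu+n\lambda$ changes the shear from $s$ to $s+nk$. Formula (4.1) then holds with the new shear once $u$ is replaced by $u-nk\Theta$, and likewise for (4.2). In every filling, $x$ extends over $\mathcal B\cup\mathcal C$ and $y$ extends over $\mathcal A\cup\mathcal C$.

From now on we use only $\mathcal S$, the coordinates, and Lemmas 4.1 and 4.3. These data have two symmetries.

- Replacing $(x,y)$ by $(y,-x)$ exchanges $\mathcal A$ and $\mathcal B$ and preserves all signs.
- Replacing $x$ by $-x$ and reversing the orientation of $N$ reverses all signs.

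Take a filling that is positive on $\mathcal A$ and negative on $\mathcal B$. Insert $|s|$ layers into each region, where $s$ is its shear. The half-tetrahedra on the two sides of each square fit together as before, so we obtain a veering triangulation. Each cusp has four ladderpoles, of slope $\lambda$. We define $\phi(\mathcal C;\mathcal A,\mathcal B)$ to be the corresponding Anosov flow. The orientations of the edges orient its foliations. The first symmetry defines $\phi(\mathcal C;\mathcal B,\mathcal A)$.

Horizontal surgery with coefficient $n$ along a core inserts $|n|k$ layers. By Section 2.4, parts (1)–(3) of Theorem 1.1 hold for $\mathcal V=\mathcal C$.

### 4.4. Pages

A **page** is a level set of $y$ in the complement of $\mathcal B$ in a filling. Its ends spiral around $\mathcal B$, and we call them punctures.

A page with $y\neq\frac12$ is foliated by the level sets of $x$. The leaves are circles, except over $x=\frac12$. There, by Lemma 4.3, they are **saddle connections** between punctures. All pages with $y\ne\frac12$ are isomorphic as foliated surfaces.

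**Lemma 4.4.** *Such a page carries a closed 1-form $\gamma_P$ that is positive on the leaves and equals $dz$ near the punctures.*

*Proof.* Call a path **increasing** if $x$ increases along it. We claim that each leaf meets a closed increasing curve. A circle leaf passes through a blue region, so it meets a curve parallel to a component of $\mathcal A$.

Suppose a saddle connection meets no closed increasing curve. The pages just below and just above $y=\frac12$ agree, as foliated surfaces, outside annuli around the components of $\mathcal A$. On either page, any two points of one such annulus are joined by an increasing path. So the saddle connection misses these annuli, persists as $y$ passes $\frac12$, and still meets no closed increasing curve.

It therefore persists for all $y\in\mathbb R$ and never meets $\mathcal A$. Meanwhile its lower end runs along a whole component of $\mathcal B$. So no square in the upper annulus of that red region has a blue region above it. This contradicts Lemma 4.1 and proves the claim.

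By sliding along leaves, we find a closed increasing curve through every point. Such a curve has a compactly supported closed dual form, nonnegative on the leaves and positive along the curve. A finite sum $\eta$ of these forms is positive on the leaves outside a small neighborhood $U$ of the punctures. Let $\chi$ be a cutoff function equal to $1$ on $U$ and supported where $z$ is defined. Take $\gamma_P=L\eta+d(\chi z)$ with $L$ large. ∎

## 5. Large surgeries are skew

**Proposition 5.1.** *There is an $n_0$, independent of the shears, such that $\phi(\mathcal C;\mathcal A,\mathcal B)$ is positively skew whenever all coefficients on $\mathcal C$ exceed $n_0$.*

*Proof.* We first compare the four staircases at a point $c\in\widetilde{\mathcal C}$. Let $E_1,\dots,E_4$ be the sets of edges at $c$ in the four quadrants, with indices taken mod 4.

On the cusp torus, fix a map $z$ to $\mathbb R/\mathbb Z$ that increases with degree one along the fibers and has degree zero on the meridian of $M$. Let $\theta=\arg(x+iy)$. In the filling with coefficient $n$, the map $z-n\theta/2\pi$ lifts to a real function $h$ on the cylinder around $c$.

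The edges of $E_i$ end on a single fiber, and $h$ orders them as the staircase does. Every interval of length greater than one contains a value of $h$ on $E_i$.

A corner of a square at $c$ joins some $e\in E_i$ to some $e'\in E_{i+1}$. Along it, $\theta$ increases by $\pi/2$. The corner lies in one of the finitely many closed discs in which the shearing regions meet the cusp tori. These discs do not depend on the shears. So there is a constant $D$, independent of the filling, with
$$|h(e')-h(e)+n/4|\le D .$$

The rectangle of the corresponding tetrahedron is empty. So for odd $i$, every edge higher than $e'$ in $E_{i+1}$ is taller than $e$. For even $i$, every edge lower than $e$ in $E_i$ is wider than $e'$. Each edge belongs to such a corner on both of its sides. We conclude:

$(*)$ *If $e\in E_i$, $f\in E_{i+1}$ and $h(f)>h(e)-n/4+D$, then $f$ is taller than $e$ for odd $i$, and thinner than $e$ for even $i$.*

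Say that edges $e_2\in E_2$ and $e_4\in E_4$ **frame** $c$ if the following two rectangles with corner $c$ exist:

- a rectangle in the third quadrant, as wide as $e_2$ and as tall as $e_4$, with no points of $\widetilde{\mathcal C}$ inside;
- a rectangle $R$ in the first quadrant, as wide as $e_4$ and as tall as $e_2$.

Suppose they do. Then no edge of $E_3$ is both thinner than $e_2$ and shorter than $e_4$. By $(*)$, the interval $(h(e_2)-n/4+D,\ h(e_4)+n/4-D)$ contains no value of $h$ on $E_3$. Hence
$$h(e_2)-h(e_4)\ge n/2-2D-1 .$$
Again by $(*)$, each $f\in E_1$ with $h(e_4)-n/4+D<h(f)<h(e_2)+n/4-D$ ends inside $R$. This interval has length at least $n-4D-1$. If $n>4D+4$, then $R$ contains three consecutive points of the first staircase of $c$.

The middle point $c'$ is framed by the edges joining it to the other two. Its third-quadrant rectangle lies in the empty rectangle spanned by $c$ and $c'$, and its first-quadrant rectangle lies in $R$. Repeating the argument produces infinitely many points of $\widetilde{\mathcal C}$ in the compact set $R$, contradicting discreteness. So no point is framed.

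Now suppose the flow is not positively skew. By Theorem 2.1(1), the first staircase of some point lies in a product region, either a lozenge or a whole quadrant. The middle one of any three consecutive points of this staircase is framed, a contradiction. ∎

## 6. Constructing the dual flows

The goal of this section is the following.

**Proposition 6.1.** *Fix nonzero shears on $\mathcal A$. There is an $n_0$ such that every filling with these shears, negative on $\mathcal B$ and with coefficients above $n_0$ on $\mathcal C$, carries a smooth Anosov flow $X$ with the following properties.*

1. *$\mathcal A$ consists of closed orbits with degeneracy slope $\lambda$. The level sets of $x$ are Birkhoff sections, and the sign of their boundary along a component of $\mathcal A$ is the sign of its shear.*
2. *The components of $\mathcal C$ are positive horizontal surgery curves and those of $\mathcal B$ are negative ones. Each lies in a level set of $x$.*
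3. *There is a vector field $Y'$ tangent to $\mathcal B$, with $dy(Y')\ge\frac12$, whose orbits are negative curves for $X$.*

We start on the filling $M_0$ with the given shears and with coefficient zero on $\mathcal C$.

### 6.1. Boxes

Choose $\delta>0$ so small that (4.1) and (4.2) are defined on $\mathbb R/k\mathbb Z\times[-3\delta,3\delta]^2$, and so that $\gamma_P=dz$ on these neighborhoods of $\mathcal B$. The **box** around a component is $\mathbb R/k\mathbb Z\times[-\delta,\delta]^2$.

Let $\rho:\mathbb R\to[0,1]$ be smooth, equal to $0$ below $-\delta$ and to $1$ above $\delta$, with $\rho'>0$ in between. After changing $u$, we may assume that outside the box, $\Theta(t,z)=\rho(z)$ where $t\geq\delta$, and $\Theta=0$ elsewhere. Normalize $v$ in the same way. Define
$$\alpha=du+s\rho(t)\,d\rho(z)\ \text{ in the boxes of }\mathcal A,\qquad \beta=dv+s\rho(z)\,d\rho(t')\ \text{ in the boxes of }\mathcal B,$$
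and set $\alpha=dx$ and $\beta=dy$ elsewhere. These are smooth, pointwise independent forms. The 3-form $\beta\wedge d\beta$ is negative in the open boxes of $\mathcal B$, and $d\beta=0$ outside them.

On the slab $|t|\le2\delta$, define $x_-$ to be $u$ in the strips $|z|\le\delta$ around $\mathcal A$, and $x$ elsewhere. On the boxes of $\mathcal B$ we also set $x_-=x$.

### 6.2. A form that is closed on pages

The pages with $|t|\geq\delta$, foliated by $x$, form a trivial bundle of foliated surfaces. So do the pages with $|t|\le2\delta$, foliated by $x_-$. Choose trivializations that preserve $z$ near $\mathcal B$, and pull back $\gamma_P$. This gives closed forms $\gamma_1$ and $\gamma_2$ on these two sets, both equal to $dz$ near the boxes of $\mathcal B$.

Let $\omega:\mathbb R/\mathbb Z\to[0,\infty)$ be smooth, with integral one, and vanishing exactly on $[\frac12-\delta,\frac12+\delta]$. Near each component of $\mathcal A$ there are a constant $p$ and a function $h$, supported in $|z|<2\delta$, such that
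$$\gamma_2+dh=p\,\omega(u)\,du\quad\text{on }|z|\le\delta .$$
Choose $\kappa>0$ with $\kappa\delta>|p|$ for all components. Let $\chi(z)\ge0$ be supported in $|z|<3\delta$ near $\mathcal A$ and equal to $1$ on $|z|\le2\delta$. On the slab, set
$$\gamma_3=\gamma_2+dh+\Lambda\chi(z)\,dz-\kappa t\,\omega(x_-)\,dx_- .$$
For large $\Lambda$ we have $\alpha\wedge\beta\wedge\gamma_3>0$. Indeed, $\Lambda\,dz$ dominates where $|z|\le2\delta$ near $\mathcal A$. Elsewhere $dh=0$ and $\alpha=dx_-$.

Patch $\gamma_3$ to $\gamma_1$ by a partition of unity in $y$, keeping $\gamma_3$ near $|t|\le\delta$. The resulting form $\gamma$ is closed on each page and equals $dz$ on the boxes of $\mathcal B$. Therefore
$$\mathrm{vol}:=\alpha\wedge\beta\wedge\gamma>0,\qquad \gamma\wedge d\beta=\beta\wedge d\gamma=0 . \tag{6.1}$$
Let $X_0$ be the vector field with $\alpha(X_0)=1$ and $\beta(X_0)=\gamma(X_0)=0$.

In a box of $\mathcal A$ we have $\gamma=\Lambda\,dz+(p-\kappa t)\omega(u)\,du$. So the curve $\{t=p/\kappa,\ z=0\}$ is a closed orbit of $X_0$. We isotope this component of $\mathcal A$ onto that curve and recenter $\Theta$ there. Inside the box, $X_0$ is parallel to a field that tends to $\partial_u$ in $C^1$ as $\Lambda\to\infty$.

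### 6.3. Sliding the plane field

Write $\gamma\wedge d\gamma=T(\gamma)\,\mathrm{vol}$ and $\beta\wedge d\beta=T(\beta)\,\mathrm{vol}$. Replacing $\gamma$ by $\gamma+g\beta$, for a function $g$, preserves $X_0$ and $\mathrm{vol}$, and keeps $\beta\wedge\gamma$ closed. By (6.1),
$$T(\gamma+g\beta)=T(\gamma)+X_0(g)+g^2\,T(\beta). \tag{6.2}$$

Let $\Sigma$ be the union of the slab $|t|\le\delta$ and the boxes of $\mathcal B$. On $\Sigma$ we have $X_0(x_-)>0$ and
$$T(\gamma)=\kappa\,\omega(x_-)\,X_0(x_-)\ge0 .$$
Choose $w:\mathbb R/\mathbb Z\to\mathbb R$ with $w(\frac12)=0$ and with $w'>0$ on the zero set of $\omega$. Extend $w(x_-)$ from $\Sigma$ to $M_0$, and let $g_1$ be $\epsilon_1$ times this extension. By (6.2), $T(\gamma+g_1\beta)>0$ on $\Sigma$ for small $\epsilon_1>0$.

The rest of the slab $|t'|\le\delta$ is a union of $X_0$-segments crossing it. Choose a function $k_0\ge0$ on it that vanishes near $\Sigma$ and satisfies $k_0+T(\gamma+g_1\beta)>0$. Integrate $k_0$ along the segments, starting from $t'=0$. Extend the result to a function $g_2$ on $M_0$ that vanishes on $\Sigma$.

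Rename $\gamma+(g_1+g_2)\beta$ as $\gamma$. It is now a positive contact form outside the interiors of the solid tori
$$K_C=\{|x|,|y|\le r\},\qquad r=\tfrac12-\delta,$$
one for each component $C$ of $\mathcal C$. Both $\mathcal A$ and $\mathcal B$ are tangent to $\ker\gamma$.

### 6.4. Twisting along $\mathcal C$

On $K_C$, the form $\gamma$ is closed on each annulus $\{y=\text{const}\}$ and positive on the fibers. Let $\ell(y)$ be its integral over a fiber. Integrating $\gamma/\ell$ on each annulus gives a fiber coordinate $\zeta\in\mathbb R/\mathbb Z$ with
$$\gamma=\ell(y)\,\big(d\zeta+G(x,y,\zeta)\,dy\big).$$
This is a positive contact form exactly where $\partial_xG>0$. That inequality holds near $\partial K_C$.

Let $m$ be the maximum of $|G|$ over all $K_C$. It has a bound independent of the shears on $\mathcal B$. Indeed, the form of Section 6.2 does not depend on them, and $g_1,g_2$ can be chosen uniformly bounded.

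Let $n>2m$ be an integer. Choose a nondecreasing function $\tau$ on $[-r,r]$, equal to $0$ near $-r$ and to $n$ near $r$. We can arrange that $\tau'>2m$ except on two short end intervals, on which $\tau$ is as close to an integer as we like. Then
$$G(r,y,\zeta+\tau(y))+\tau'(y)>G(-r,y,\zeta)\quad\text{for all }y,\zeta . \tag{6.3}$$
This is clear where $\tau'>2m$. On the end intervals it follows from $\partial_xG>0$.

Reglue $K_C$ along the face $x=r$ by $(y,\zeta)\mapsto(y,\zeta+\tau(y))$. This replaces the meridian $\mu$ by $\mu+n\lambda$. Near that face, the outside form now has coefficient $G(x,y,\zeta+\tau)+\tau'$. By (6.3), the boundary data extend to a function $G'$ on $K_C$ with $\partial_xG'>0$.

Do this for every component of $\mathcal C$. On the resulting filling, $\gamma$ is a positive contact form everywhere, $\mathrm{vol}>0$, and $\beta\wedge\gamma$ is closed.

### 6.5. Perturbing $\beta$

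Call the following curves **marked**: the components of $\mathcal A$, and the fibers over $(0,0)$ and $(0,\pm r)$. They lie in finitely many pages.

If we cut a page along its marked curves, every piece contains a puncture. For the fibers this follows from Lemma 4.3. A piece lying just above or below a component of $\mathcal A$ meets every square in the corresponding annulus of the blue region, so it contains a puncture by Lemma 4.1.

Remove thin tubes around $\mathcal B$. Each truncated page has a negative area form with a primitive that vanishes on the marked curves. To find one, choose the primitive near those curves and extend it. There is no obstruction, because each piece has a further boundary component.

As in [TW75], extend these primitives to nearby pages and patch them by a partition of unity in $y$. Then extend arbitrarily over the tubes. We obtain a 1-form $\eta$ that vanishes on the marked curves and satisfies $dy\wedge d\eta<0$ outside the open boxes of $\mathcal B$.

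Put $\beta_\epsilon=\beta+\epsilon\eta$. Let $X$ be the vector field with $\alpha(X)=1$ and $\beta_\epsilon(X)=\gamma(X)=0$.

*Proof of Proposition 6.1.* With respect to $\alpha\wedge\beta_\epsilon\wedge\gamma$, let $b$, $c$ and $d$ be the coefficients of $\beta_\epsilon\wedge d\beta_\epsilon$, $\gamma\wedge d\gamma$ and $d(\beta_\epsilon\wedge\gamma)$. For small $\epsilon>0$ there is a constant $c_0>0$ with
$$b\le-c_0\epsilon,\qquad c\ge c_0,\qquad d=O(\epsilon).$$
A direct computation gives
$$\mathcal L_X(\beta_\epsilon\gamma)=c\,\beta_\epsilon^2+d\,\beta_\epsilon\gamma-b\,\gamma^2 .$$
This is positive definite, because $d^2<-4bc$ for small $\epsilon$. So $X$ is Anosov, and it is supported by $(\ker\gamma,\ker\beta_\epsilon)$.

(1) The link $\mathcal A$ is tangent to both contact structures, so it consists of closed orbits. Their degeneracy slope is the framing given by $\ker\gamma$, which is $\lambda$.

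Outside the boxes of $\mathcal A$ we have $dx(X)=1$. Inside, $X$ is a positive multiple of $\partial_u+V$. Here $V$ vanishes on $\mathcal A$, and is $C^1$-small if $\Lambda$ is large and $\epsilon$ is small. Take $\Theta$ to be the normalized angle near the core. Then $d\Theta$ is bounded by a constant over the distance to $\mathcal A$, so $dx(\partial_u+V)=1+s\,d\Theta(V)\ge\frac12$.

Thus the level sets of $x$ are Birkhoff sections. Near $\mathcal A$ they are the helicoids $u=\text{const}-s\Theta$. Their boundary runs in the direction of decreasing $\Theta$, so it agrees with the flow exactly when $s>0$.

(2) The links $\mathcal C$ and $\mathcal B$ lie in $\{x=0\}$ and $\{x=\frac12\}$. They are tangent to $\ker\beta_\epsilon$ and $\ker\gamma$, respectively.

(3) Define $Y'$ by $\alpha(Y')=\gamma(Y')=0$ and $\beta(Y')=1$. It is transverse to $X$ and tangent to $\ker\gamma$, so its orbits are negative. Outside the boxes of $\mathcal B$ we have $dy(Y')=1$. Inside, $Y'=\partial_v-\epsilon_1w(x)\partial_z$, and the estimate in (1) applies for small $\epsilon_1$. ∎

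## 7. Closing the hexagon

### 7.1. The six flows

Apply Proposition 6.1 with the shears that $M$ has on $\mathcal A$. Define $\phi(\mathcal A;\mathcal C,\mathcal B)$ to be the resulting flow, and extend the definition to all other fillings of $\mathcal A$ by Goodman–Fried surgery. The symmetries of Section 4.3 define the remaining three families.

When the shears on $\mathcal A$ are nonzero, Theorem 2.2(1) characterizes $\phi(\mathcal A;\mathcal C,\mathcal B)$. It is the unique Anosov flow having the level sets of $x$ as Birkhoff sections. In particular it agrees with any flow given by Proposition 6.1 on the same filling. Part (2) of Theorem 1.1 follows.

Horizontal Goodman surgery along a component of $\mathcal B\cup\mathcal C$ can be performed on an annulus inside a level set of $x$, whose framing is $\lambda$. The level sets remain Birkhoff sections afterwards. By uniqueness, the surgered flow is $\phi(\mathcal A;\mathcal C,\mathcal B)$ on the new filling. This proves part (3).

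### 7.2. The equivalences

Up to symmetry, part (4) has two cases.

**Proposition 7.1.** *Take a filling that is positive on $\mathcal A$ and negative on $\mathcal B$. Suppose that $\phi(\mathcal C;\mathcal A,\mathcal B)$ is positively skew and that $\phi(\mathcal A;\mathcal C,\mathcal B)$ is defined. Then the two flows are isotopically equivalent.*

*Proof.* Define $\alpha$ and $\beta$ on this filling as in Section 6.1. Choose a vector field $X'$ with $\alpha(X')=1$ and $\beta(X')=0$. Require that $X'=\partial_u$ in the boxes of $\mathcal A$, and that $dz(X')=0$ in the boxes of $\mathcal B$. Then $X'$ is tangent to $\mathcal A$, and $dx(X')=1$.

We claim that every closed orbit of $X'$ is freely homotopic to a loop of positively oriented red edges of $\Delta(\mathcal C;\mathcal A,\mathcal B)$, concatenated along $\mathcal C$. An orbit in a box of $\mathcal A$ is homotopic to a loop of longitudinal edges. Any other orbit avoids these boxes. We push it slightly off the page $y=\frac12$ if necessary.

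Between two crossings of the slab $|t'|\le\delta$, the coordinate $y$ is constant. So this part of the orbit stays in one of the solid tori of Lemma 4.3, which retracts onto a component of $\mathcal C$. Each crossing of the slab therefore determines a homotopy class of arcs from $\mathcal C$ to $\mathcal C$. It suffices to show that this is the class of a red edge.

If the crossing misses the boxes of $\mathcal B$, it passes through a saddle connection. Slide it to the page $y=0$. There the same saddle connection is crossed by a red edge of $\mathcal S$, and the two arcs are homotopic.

If the crossing passes through a box at height $z$, then $v$ increases by $|s|\rho(z)\in[0,|s|]$. So the arc runs across the red region, from a vertex $j$ on one side to a vertex $j'$ on the other, with $0\le j'-j\le|s|$. These arcs are exactly the red edges of the $|s|$ layers. This proves the claim.

A loop of positively oriented red edges lifts to a path in the orbit space of $\phi(\mathcal C;\mathcal A,\mathcal B)$ along which both coordinates increase. Theorem 2.2(2) and Lemma 3.1 now give
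$$P(\phi(\mathcal A;\mathcal C,\mathcal B))\subset P(\phi(\mathcal C;\mathcal A,\mathcal B)).$$
The first flow is skew by Theorem 2.1(2), so Lemma 3.2 applies. ∎

**Proposition 7.2.** *Fix negative shears on $\mathcal A$ and $\mathcal B$. If the coefficients on $\mathcal C$ are sufficiently positive, then $\phi(\mathcal A;\mathcal C,\mathcal B)\cong\phi(\mathcal B;\mathcal C,\mathcal A)$, and both flows are negatively skew.*

*Proof.* Both flows have Birkhoff sections with negative boundary, so both are negatively skew. Represent the first by the flow $X$ of Proposition 6.1 for the given shears.

By Theorem 2.2(2), each closed orbit of the second is homotopic to a closed orbit of $Y'$. This is a negative curve for $X$. The mirror image of Lemma 3.1 gives $P(\phi(\mathcal B;\mathcal C,\mathcal A))\subset P(X)$, and Lemma 3.2 applies. ∎

Together with Proposition 5.1 and the symmetries, these two propositions complete the proof of Theorem 1.1. ∎

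### 7.3. Surgery on the dual triangulations

**Proposition 7.3.** *For $n_0$ large enough, increasing the coefficient on a component $C$ of $\mathcal C$ changes $\Delta(\mathcal A;\mathcal C,\mathcal B)$ by horizontal surgery along $C$.*

*Proof.* The invariant measured foliations make $F=\{x=0\}$ a translation surface. We first find a wide flat cylinder in it.

The annulus $F\cap K_C$ is bounded by marked fibers, which are positive curves. For each $x_0\in[-r,r]$, the annulus $\{x=x_0\}\cap K_C$ is crossed by the negative arcs $d\zeta=-G'\,dy$. Along them, $\zeta$ changes by at most $m$ when $x_0=-r$, and by $-n$ up to an error of $m$ when $x_0=r$.

Carry these arcs to $F$ along $X$, which is close to $\partial_x$, and let $x_0$ vary. In the universal cover of $F\cap K_C$, a point $p$ on one boundary curve is then joined by negative arcs to points $q,gq,\dots,g^Jq$ on the other. Here $g$ is the deck transformation and $J\ge n-2m-3$.

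Each of these arcs spans a rectangle inside the cover. To see this, grow the rectangle along the arc. A positive boundary curve cannot touch it away from the ends of the arc without entering its interior.

Rescale the foliations so that $g$ acts as a translation by $(\ell_0,\ell_0)$. The rectangle of the middle arc has width and height at least $\lfloor J/2\rfloor\ell_0$. Its translates cover a Euclidean band. So $C$ is isotopic in $F$ to the core of a flat cylinder of slope one, whose modulus tends to infinity with $n$.

After a small further rescaling, the triangles inscribed in maximal empty squares form a fiber made of faces of $\Delta(\mathcal A;\mathcal C,\mathcal B)$ [Gué16]. Consider one of these triangles that crosses the core of the cylinder. Each boundary component of the maximal cylinder contains a puncture. So the circumscribed square leaves the cylinder only in two opposite corners, each of size $O(\ell_0)$.

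It follows that the edges joining the two corners are blue and cross the core once, and that an edge within one corner is red. These triangles therefore form an embedded annulus with blue interior edges and red boundary edges.

Horizontal surgery along this annulus gives a layered veering triangulation whose monodromy has changed by Dehn twists about $C$. A monodromy determines its veering triangulation [Ago11]. So the result is $\Delta(\mathcal A;\mathcal C,\mathcal B)$ for the new filling. ∎

### 7.4. The conjectures

*Proof of Corollary 1.3.* We begin with Conjecture 1.6. For $n_a\geq0$ and $n_c>n_0$, the surgered flow $\phi_{\frac1{n_a},\frac1{n_c}}(\mathcal A,\mathcal C)$ is $\phi(\mathcal C;\mathcal A,\mathcal B)$. Put $\phi^{\sigma_+}=\phi(\mathcal A;\mathcal C,\mathcal B)$.

The two flows are isotopically equivalent and positively skew. So Theorem 1.2 represents them by $R_\gamma$ and $R_\alpha$, respectively. The contact structures required in part (I) are
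$$\xi_a=\ker\alpha,\qquad\xi_b=\ker\beta,\qquad\xi_c=\ker\gamma .$$
The dependence on $n_a$ and $n_c$ asserted in (I), and all of part (II), follow from Theorem 1.1(2),(3) and Proposition 7.3.

For (III), follow the hexagon. Applying $\sigma_+$ twice, or $\sigma_-$ twice, returns to the family $(\mathcal C;\mathcal A,\mathcal B)$. Only the fillings of $\mathcal C$ and of $\mathcal A$, respectively $\mathcal B$, have changed. Both triple compositions end in the family $(\mathcal C;\mathcal B,\mathcal A)$. Any two members of this family have a common horizontal surgery along $\mathcal A\cup\mathcal B$, up to Goodman–Fried surgery along $\mathcal C$. By Section 4.3, the same holds for their triangulations.

Conjectures 1.4 and 1.5 concern the manifold obtained from $T^3$ by surgery on three coordinate circles $c_x,c_y,c_z$, with coefficients $n_x>0$, $n_y<0$ and $n_z>0$. Here $(\mathcal A,\mathcal B,\mathcal C)=(c_x,c_y,c_z)$, and $x,y$ are the standard coordinates up to translation. The flow $\phi_{xy}=\phi(\mathcal C;\mathcal A,\mathcal B)$ has a Birkhoff section with positive boundary, so it is positively skew.

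In Section 6.2 we may take $\gamma_1=\gamma_2=dz$, omit the terms involving $h$ and $\Lambda$, and let $\kappa$ be arbitrarily small. Then $g_1$ and $g_2$ can be taken small as well, so $m<\frac12$. Proposition 6.1 therefore applies for every $n_z\ge1$, and Theorem 2.2(1) identifies its flow with $\phi_{yz}$.

Proposition 7.1 gives $\phi_{xy}\cong\phi_{yz}$. Theorem 1.2 then supplies the bicontact form $(\alpha,\beta)$ of Conjecture 1.4 and the three contact structures of Conjecture 1.5. ∎

*Proof of Proposition 1.4.* Let $\phi$ be the geodesic flow of a closed hyperbolic surface, on its unit tangent bundle $M$. Let $\mathcal C$ be a single, sufficiently dense closed orbit that is nonzero in $H_1(M;\mathbb Q)$. Its projection crosses every geodesic ray infinitely often in both directions, so $\phi$ has no perfect fits relative to $\mathcal C$.

Suppose that $\mathcal C$ and $\mathcal B$ were the blue and red cores of $\Delta(\mathcal A;\mathcal C,\mathcal B)$. Construction 4.2, applied to this triangulation, gives a fibration of $N$ over the circle. It extends over $\mathcal B$, and over every filling of $\mathcal A$ whose slope meets $\lambda$ once.

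The manifold $M\setminus\mathcal C$ differs from the manifold of this triangulation only by surgeries along $\mathcal B$ and $\mathcal A$ of the following kind. On $\mathcal A$, the meridian of $M$ meets $\lambda$ once. On $\mathcal B$, the framing given by the fiber is a framing of a horizontal surgery curve lying in a transverse annulus, and we must check that it equals $\lambda$. It is the framing given by the invariant foliations of the flow, which along $\mathcal B$ is that of $\ker\gamma$, namely $\lambda$. So the fibration extends over the meridians of $M$ on both links, and $M\setminus\mathcal C$ fibers.

Since $\mathcal C$ is rationally nontrivial, its meridian is rationally null-homologous in $M\setminus\mathcal C$. Hence the fiber has meridional boundary, and the fibration extends over $M$. But the unit tangent bundle of a hyperbolic surface does not fiber over the circle. ∎
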